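# Classification of Gibbons–Tsarev systems and generating functions of conservation laws with any number of fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generating functions of conservation laws $p_t=\partial_x\psi(u^1,\dots,u^M;p)$ that are integrable by hydrodynamic reductions are classified for every $M$, provided the Gibbons–Tsarev system is non-degenerate. All non-degenerate Gibbons–Tsarev systems are classified as well. No algebraic curve is assumed: it is produced by the compatibility conditions. In particular, $\psi_{ppp}/\psi_{pp}^2$ is always an algebraic function of $\psi_p$, of degree at most $M$ and of genus at most $1+M/3$.

*Keywords*: Gibbons–Tsarev system, generating function of conservation laws, hydrodynamic reduction, Riemann surface.

## 1. Introduction

The Benney hydrodynamic chain [1]
$$A^k_t=A^{k+1}_x+kA^{k-1}A^0_x,\qquad k=0,1,2,\dots$$
has the generating function of conservation laws $p_t=\partial_x(p^2/2+A^0)$. Its $N$ component reductions were described by Gibbons and Tsarev [2], and the existence of such reductions became a criterion of integrability in [3].

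Pavlov [4] proposed to classify integrable chains through their generating functions
$$p_t=\partial_x\psi(u^1,\dots,u^M;p),\tag{1}$$
sorted by the number $M$ of fields. For $M=1$ he derived the conditions on $\psi$ and solved them for $\psi=\Theta(p)+u$ and $\psi=u\Theta(p)$. For $M=2$ he indicated how the conditions can be derived. Later work went in three directions.

**1.** Odesskii, Pavlov and Sokolov [5] solved the case $M=1$ and named $M=2$ as the next problem.

**2.** Families with arbitrary $M$, extending Krichever's Whitham hierarchies [6], were built on rational curves [7, 8], on elliptic curves [9] and in any genus [10]. The family in [7] contains the general integrable two component system in 2+1 dimensions. In these constructions the curve is given in advance.

**3.** Odesskii and Sokolov [11] posed the classification of Gibbons–Tsarev systems as a problem. They expected the generic ones to come from moduli spaces of curves. Such systems were found in genus at most two [12], and then in every genus by Odesskii [13]. To our knowledge it was not known whether every non-degenerate system comes from a curve.

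In this paper both classification problems are solved for all $M$ in the non-degenerate case. Gibbons–Tsarev systems correspond one-to-one to pointed curves with a Lie algebra of vector fields defined by finitely many jet conditions (Theorem 1). Generating functions require in addition a meromorphic function, a meromorphic differential and a point of a finite-dimensional affine space. All of them are given by one formula (Theorem 2).

Several tools are borrowed. The commutation relation of Lemma 1, and its reading as a Lie algebroid, are due to Odesskii [13]. The Wronskian identity (8) goes back to Razmyslov's work [14]. Regluing a disc by vector fields is the Virasoro uniformization of [15, 16]. Buzaglo and Ingalls [17] proved a relative of Lemma 2 for Lie algebras already known to consist of vector fields on a curve.

Section 2 attaches a Lie algebra to a Gibbons–Tsarev system, and Section 3 extracts a Riemann surface from this algebra. Section 4 reconstructs the system from the algebra. Section 5 classifies the generating functions, and Section 6 gives consequences and examples.

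## 2. The Gibbons–Tsarev system

We work locally, in the complex analytic category. Put $\partial_i=\partial/\partial r^i$. A subscript $a$ on $\psi$, or later on $\phi$, denotes $\partial/\partial u^a$.

Following [11, 13], a *Gibbons–Tsarev system* with $M$ fields is a system
$$\partial_iu^a=c^a(\zeta^i)w_i,\qquad \partial_i\zeta^k=f(\zeta^i,\zeta^k)w_i,\qquad \partial_iw_k=q(\zeta^i,\zeta^k)w_iw_k\quad(i\ne k),\tag{2}$$
with $i,k=1,\dots,N$, which is in involution for every $N$. The coefficients also depend on $u$. The form used in [4] has $w_i=\partial_iu^1$.

The system is *non-degenerate* if $f$ has a simple pole on the diagonal. We take a generic point of the diagonal as the origin and rescale each $w_i$ by a function of $(u,\zeta^i)$. Then the $c^a$ are holomorphic and
$$f(s,\zeta)=\frac1{s-\zeta}+\text{holomorphic}.$$

**Definition.** The generating function (1), with $\psi_{pp}\neq0$, is *integrable* if there is a system (2) with $\zeta=p$ and
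$$f(s,p)=\frac{\sum_a c^a(s)\,\psi_a(u;p)}{\psi_p(u;s)-\psi_p(u;p)}.\tag{3}$$

This is the criterion of [4, 5, 13]: the reductions $r^i_t=\psi_p(u;p^i)r^i_x$ are consistent with (1). We allow $\psi$ to depend on only some of the fields. Non-degeneracy means $\sum c^a(p)\psi_a(u;p)\not\equiv0$, which is automatic for $M=1$ when $\psi_u\ne0$.

**Remark.** Non-degeneracy cannot be dropped. For an arbitrary function $\Theta$ with $\Theta''\ne0$, the function $\psi=\Theta(p-u^1)+u^2$ satisfies (2) and (3) with $c^1=1$, $c^2=\Theta'(s-u^1)$, $f=1$, $q=0$.

We consider vector fields $\xi=\delta+\kappa(u,\zeta)\partial_\zeta$, whose *horizontal part* $\delta=\sum\delta^a(u)\partial_{u^a}$ does not depend on $\zeta$. Put
$$V(s)=\sum c^a(s)\partial_{u^a}+f(s,\zeta)\partial_\zeta,\qquad V'(s)=\partial_sV(s).$$
If $\xi$ is holomorphic at $\zeta=t$, a computation of polar parts shows that
$$[\xi,V(t)]+\kappa(t)V'(t)+2\kappa_\zeta(t)V(t)\quad\text{is holomorphic at }\zeta=t.\tag{4}$$

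**Lemma 1** ([13]). *The system (2) is in involution if and only if $q(s,t)=2\partial_tf(s,t)$ and*
$$[V(s),V(t)]=f(t,s)V'(s)+q(t,s)V(s)-f(s,t)V'(t)-q(s,t)V(t).\tag{5}$$

**Proof.** On functions of $(u,\zeta^3)$ we have $\partial_2=w_2V(\zeta^2)$. Hence $\partial_1\partial_2=\partial_2\partial_1$ on such functions is equivalent to (5). By (4), the pole of (5) at $\zeta=t$ forces $q=2\partial_tf$. The condition on $w_3$ then follows, because the prolongation $\xi\mapsto\xi+2\kappa_\zeta w\partial_w$ respects brackets. ∎

By (5) the horizontal parts of the $V(s)$ span an involutive distribution, and each solution of (2) stays on one leaf. Restricting to a leaf, we always assume that *the functions $c^a(0;s)$ are linearly independent*.

Two systems are *equivalent* if they are related by a change $u\to\tilde u(u)$, $\zeta\to\tilde\zeta(u,\zeta)$ fixing the origin. Under such a change $V(s)\,ds^2$ is invariant.

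Expand $V(s)=\sum V_ks^k$ for $|s|<|\zeta|$. The polar part of $V_k$ is $-\zeta^{-k-1}\partial_\zeta$. Let $\mathcal A$ be the space of finite combinations of the $V_k$ with coefficients holomorphic in $u$. The terms of (5) containing negative powers of $t-s$ are
$$\frac{V'(s)+V'(t)}{t-s}+\frac{2(V(s)-V(t))}{(t-s)^2}.$$
For $V=s^k$ this is a homogeneous polynomial of degree $k-2$. So every Taylor coefficient of (5) lies in $\mathcal A$, and $\mathcal A$ is closed under the bracket.

Let $\mathcal L\subset\mathcal A$ be the ideal of fields with zero horizontal part, and let $L$ be its restriction to $u=0$. On this fibre write $z$ for $\zeta$. Denote by $\mathcal K$ and $\mathcal O$ the meromorphic and the holomorphic germs at $z=0$.

At $u=0$, an element of $\mathcal A$ is determined by its polar part, which is arbitrary. The horizontal parts fill an $M$-dimensional space. Thus $L\subset\mathcal K\partial_z$ is a Lie algebra with
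$$L\cap\mathcal O\partial_z=0,\qquad \dim\mathcal K\partial_z/(L+\mathcal O\partial_z)=M.\tag{6}$$
Exactly $M$ positive integers $k_1,\dots,k_M$, the *gaps*, are not pole orders of elements of $L$. Equivalent systems have the same $L$, up to a change of $z$.

## 3. The Riemann surface

Let $C$ be a compact connected Riemann surface of genus $g$, and let $P\in C$. Denote by $K$ the field of meromorphic functions on $C$. Denote by $R$ and $\mathcal V$ the meromorphic functions and vector fields that are holomorphic outside $P$. For an effective divisor $D$ on $C\setminus P$, the symbols $R(-D)$ and $\mathcal V(-D)$ denote those vanishing on $D$.

**Lemma 2.** *Let a Lie algebra $L\subset\mathcal K\partial_z$ satisfy (6). Then $z$ is a local coordinate at a point $P$ of a unique surface $C$ such that $L$ has finite codimension in $\mathcal V$. Moreover,*
$$M=3g-3+\dim\mathcal V/L.\tag{7}$$
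*There is an effective divisor $D$ on $C\setminus P$, of degree bounded in terms of $M$, such that $\mathcal V(-D)\subset L$ and all elements of $L$ vanish at the points of $D$.*

**Proof.** *Step 1: a ring of functions.* For $X_i=x_i\partial_z$ and $Y=y\partial_z$ one has
$$\sum_{\sigma\in S_3}\operatorname{sgn}\sigma\,[X_{\sigma1},[X_{\sigma2},[X_{\sigma3},Y]]]=-2\operatorname{Wr}(x_1,x_2,x_3)\,Y,\tag{8}$$
where $\operatorname{Wr}$ is the Wronskian. Indeed, each term on the left contains three derivatives. Skew-symmetry forces them to fall on the $x_i$ with orders $0,1,2$. The constant is found from $(x_1,x_2,x_3)=(1,z,z^2)$, $y=1$.

So the ring $A=\{\alpha\in\mathcal K:\alpha L\subset L\}$ contains all Wronskians of elements of $L$. Three elements with distinct pole orders $n_1,n_2,n_3$ have a Wronskian of pole order $n_1+n_2+n_3+3$. Fix $n_1<n_2\le M+2$ and vary $n_3$. It follows that at most $4M+8$ positive integers are not pole orders in $A$.

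Also $A\cap z\mathcal O=0$. Otherwise $\alpha^nX$ would be a nonzero holomorphic element of $L$ for some $\alpha\in A$, $X\in L$ and large $n$.

*Step 2: the surface.* Let $\alpha\in A$ have a pole of order $n\geq1$. In each residue class modulo $n$ choose an element of $A$ of least pole order. These elements form a basis of $A$ over $\mathbb C[\alpha]$. Hence the fraction field $K$ of $A$ has degree $n$ over $\mathbb C(\alpha)$, and it is the function field of a surface $C$.

The order at $z=0$ is a valuation of $K$, which defines $P$. Since $K$ contains an element with a simple zero at $z=0$, the variable $z$ is a local coordinate at $P$. The function $\alpha$ has degree $n$ on $C$, so $P$ is its only pole. Therefore $A\subset R$ and $d:=\dim R/A\le4M+8$.

*Step 3: $L\subset\mathcal V$.* For $X,Y\in L$ and $\alpha\in A$,
$$X(\alpha)Y=[X,\alpha Y]-\alpha[X,Y]\in L.$$
So $X(A)\subset A$, and $X=X(\alpha)/d\alpha$ is meromorphic on $C$.

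Suppose $X$ has a pole of order $l\ge1$ at $Q\ne P$. The orders at $Q$ of elements of $A$ generate $\mathbb Z$, so some $\alpha\in A$ has order not divisible by $l+1$. Each application of $X$ lowers this order by exactly $l+1$. Then some $X^j\alpha\in A$ has a pole at $Q$, a contradiction.

For large $n$, the elements of pole order at most $n$ form a space of dimension $n+3-3g$ in $\mathcal V$ and $n-M$ in $L$. This gives (7).

Whenever $L$ has finite codimension in $\mathcal V$, every $\varphi\in K$ satisfies $\varphi X\in L$ for some nonzero $X\in L$. So $K$ is the set of ratios of elements of $L$, and $C$ is unique.

*Step 4: the divisor.* The kernel $\mathfrak c$ of $A\to\operatorname{End}(R/A)$ is an ideal of $R$ of codimension at most $d+d^2$. The $R$-module $\mathfrak cL$ lies in $L$ and has codimension at most $d+d^2+M+3$ in $\mathcal V$. Let $\mathcal V(-D)$ be the largest $R$-submodule of $L$. Its codimension $\deg D$ obeys the same bound.

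Suppose $X\in L$ does not vanish at a point $Q$ of $D$. Take $Y\in\mathcal V(-D)$ with the least allowed order at $Q$ and a higher than required order at the other points of $D$. Then $[X,Y]$ spans $\mathcal V(-D+Q)/\mathcal V(-D)$. This contradicts the maximality of $\mathcal V(-D)$. ∎

Thus $L$ consists of the fields whose jets along $D$ lie in a subalgebra $\mathfrak h$ of the finite-dimensional Lie algebra
$$\mathfrak g_D=\bigoplus_{Q\in D} z_Q\mathbb C[z_Q]\partial_{z_Q}\big/z_Q^{D_Q}\mathbb C[z_Q]\partial_{z_Q}.$$
Here $z_Q$ is a local coordinate at $Q$ and $D_Q$ is the multiplicity of $Q$. Conversely, every $\mathfrak h$ defines such an $L$, and $M=3g-3+\deg D-\dim\mathfrak h$.

Call $(C,P,L)$ a *stable triple* if $L\subset\mathcal V$ is a subalgebra of finite codimension containing no nonzero field holomorphic on all of $C$. The last condition is automatic for $g\ge2$.

## 4. Reconstruction of the Gibbons–Tsarev system

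**Theorem 1.** *The construction of Sections 2 and 3 is a bijection between*

- *equivalence classes of germs of non-degenerate Gibbons–Tsarev systems with $M$ fields, and*
- *isomorphism classes of stable triples $(C,P,L)$ with $3g-3+\dim\mathcal V/L=M$.*

The proof consists of Lemmas 3–6.

Fix a stable triple and a coordinate disc $|z|\le\rho_2$ at $P$ that avoids $D$. Let $\mathbb A$ be an annulus $\rho_1<|z|<\rho_2$, and put $C^-=C\setminus\{|z|\le\rho_1\}$. Let $\mathcal H$ be the Fréchet space of holomorphic functions on $\mathbb A$. Let $\mathcal H_0$ be the subspace of those that extend to the disc. We identify $y\in\mathcal H$ with $y\partial_z$ when convenient.

Let $\bar L$ be the closure of $L$ in $\mathcal H$. It is a Lie algebra. By Runge's theorem and the maximum principle, it is the sum of $L$ and the space of fields holomorphic on $C^-$ and vanishing on $D$.

For large $n$ we have $H^1(C,T_C(nP-D))=0$. So every field on $\mathbb A$ is the sum of a field in that space and a field on the disc with a pole only at $P$. A field of both kinds lies in $\mathcal V(-D)$. Therefore
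$$\mathcal H=\mathcal H_0\oplus\bar L\oplus\langle z^{-k_1},\dots,z^{-k_M}\rangle,\tag{9}$$
and an element of $\bar L$ that extends to the disc with a pole only at $P$ lies in $L$.

A *regluing* is a function $\phi(u,z)$, holomorphic near $\{0\}\times\overline{\mathbb A}$, such that $\phi(0,z)=z$ and the $\phi_a(0,z)$ form a basis of $\mathcal H/(\mathcal H_0\oplus\bar L)$. The standard one is
$$\phi=z+\sum_{a=1}^M u^az^{-k_a}.\tag{10}$$
Let $\Delta_u$ be the domain in the $\zeta$-plane bounded by the image of $|z|=\rho_2$. Attaching $\Delta_u$ to $C^-$ by $\zeta=\phi(u,z)$ deforms $C$. For $j=0,1$ put
$$\mathcal H^j_u=\{\kappa(\phi)/\phi_z^{\,j}:\ \kappa\text{ holomorphic in }\Delta_u\}.$$

**Lemma 3.** *Let $\mathcal H=\mathcal H_0\oplus\mathcal W$ with $\mathcal W$ closed. Then $\mathcal H=\mathcal H^j_u\oplus\mathcal W$ for small $u$, and the components depend holomorphically on $u$.*

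**Proof.** The Cauchy decomposition on $\phi(u,\mathbb A)$ gives a projection of $\mathcal H$ with kernel $\mathcal H^j_u$:
$$\Pi_uh(z)=\frac1{2\pi i}\oint_{|s|=\rho}\frac{\phi_z(s)^{1+j}\,h(s)\,ds}{\phi_z(z)^j\,(\phi(z)-\phi(s))},\qquad\rho_1<\rho<|z|.$$
The integral kernel of $S_u=\Pi_u-\Pi_0$ is holomorphic on $\overline{\mathbb A}\times\overline{\mathbb A}$ and is $O(|u|)$. So $S_u$ can be computed on one fixed circle $\Gamma\subset\mathbb A$. It maps $C(\Gamma)$ to bounded holomorphic functions on $\mathbb A$ with norm $O(|u|)$.

Let $\pi_+,\pi_-$ be the projections onto $\mathcal H_0$ and $\mathcal W$. They are continuous by the open mapping theorem, so $\pi_\pm S_u$ are small operators on $C(\Gamma)$. Hence
$$(1-\Pi_u)\pi_++\pi_-=1-S_u\pi_+$$
has the inverse $1+S_u(1-\pi_+S_u)^{-1}\pi_+$, which is holomorphic in $u$. This gives the decomposition.

If $h\in\mathcal H_u^j\cap\mathcal W$, then $h=\pi_-\Pi_0h=-\pi_-S_uh$. So $h=0$. ∎

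Apply the lemma to $\mathcal W=\bar L\oplus\langle\phi_a(0,z)\rangle$. By continuity, for small $u$,
$$\mathcal H=\mathcal H^1_u\oplus\bar L\oplus\langle\phi_1/\phi_z,\dots,\phi_M/\phi_z\rangle.\tag{11}$$
In the coordinates $(u,z)$ a field $\xi=\delta+\kappa\partial_\zeta$ becomes $\delta+y\partial_z$, where
$$\kappa(\phi)/\phi_z=\sum\delta^a\phi_a/\phi_z+y.$$
Call $\xi$ *admissible* if $y(u,\cdot)\in\bar L$ for all $u$. Admissible fields are closed under brackets, under multiplication by functions of $u$, and under differentiation in parameters.

By (11), *each polar part supported near $\zeta=0$ belongs to exactly one admissible field with no other poles in $\Delta_u$*. In particular, a holomorphic admissible field is zero.

**Lemma 4.** *Let $V(s)$ be the admissible field with polar part $(s-\zeta)^{-1}\partial_\zeta$. It defines a non-degenerate Gibbons–Tsarev system whose Lie algebra is $L$.*

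**Proof.** Put $q=2\partial_tf$. The difference of the two sides of (5) is admissible. By (4) it is holomorphic at $\zeta=t$ and at $\zeta=s$, so it vanishes.

At $u=0$, the horizontal part of $V_k$ is the class of $-z^{-k-1}$ in $\mathcal H/(\mathcal H_0\oplus\bar L)$, written in the basis $\phi_a$. These classes span the quotient, so the $c^a$ are independent.

A combination of the $V_k$ with zero horizontal part lies in $\bar L$, hence in $L$. Both algebras satisfy (6) with the same $M$, so they coincide. ∎

**Lemma 5.** *Any two regluings give equivalent systems.*

**Proof.** We use Moser's homotopy method. After a linear change of $u$, the regluings $\phi^0,\phi^1$ define the same basis of $\mathcal H/(\mathcal H_0\oplus\bar L)$. Then $\phi=(1-\tau)\phi^0+\tau\phi^1$ is a regluing for each $\tau$. Lemma 3 and (11) hold uniformly for $\tau$ near $[0,1]$.

Decomposing $\partial_\tau\phi/\phi_z$ by (11) gives a holomorphic field
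$$\Xi=\partial_\tau+\delta+\kappa\partial_\zeta$$
which equals $\partial_\tau+\delta+y\partial_z$, with $y\in\bar L$, in the coordinates $(\tau,u,z)$. The field
$$[\Xi,V(s)]+\kappa(s)V'(s)+2\kappa_\zeta(s)V(s)$$
has no $\partial_\tau$ component, is admissible, and is holomorphic by (4). So it is zero. This says that the flow of $\Xi$ preserves $V(s)\,ds^2$.

At $u=0$ we have $\Xi=\partial_\tau$. Hence the flow is defined from $\tau=0$ to $\tau=1$ for small $u$, and it is the required equivalence. ∎

**Lemma 6.** *Every non-degenerate system arises from a regluing of its own triple.*

**Proof.** Choose $\xi_a\in\mathcal A$ with horizontal part $\partial_{u^a}$. For a constant vector $v$ put $\xi_v=\sum v^a\xi_a$. Define $\phi$ by requiring that the time one flow of $\xi_v$ sends $(0,z)$ to $(v,\phi(v,z))$.

The fields $\phi_a(0,z)\partial_z$ are the vertical parts of the $\xi_a$ at $u=0$. They form a basis modulo $L+\mathcal O\partial_z$, so $\phi$ is a regluing. In the coordinates $(u,z)$,
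$$\xi_v=\partial_t\quad\text{along the line }u=tv.\tag{12}$$

Let $X=y\partial_z\in\mathcal L$. By (12), the derivative $\partial_t^jy(tv,\cdot)|_{t=0}$ is the value at $u=0$ of $(\operatorname{ad}\xi_v)^jX\in\mathcal L$. So it lies in $L$. Summing the Taylor series gives $y(v,\cdot)\in\bar L$. Thus all elements of $\mathcal L$ are admissible.

Now write $\xi_a=\partial_{u^a}+y_a\partial_z$. By (12), the Euler field $\mathcal E=\sum u^a\partial_{u^a}$ in these coordinates equals $\sum u^a\xi_a\in\mathcal A$. Hence
$$[\mathcal E,\xi_a]+\xi_a=(\mathcal Ey_a+y_a)\partial_z\in\mathcal L,$$
and therefore
$$y_a(u,\cdot)=\int_0^1(\mathcal Ey_a+y_a)(tu,\cdot)\,dt\in\bar L.$$
So all $V_k$ are admissible, and so is $V(s)$. By uniqueness it is the field of Lemma 4. ∎

Lemma 4 shows that every stable triple occurs. Two systems with the same triple arise from regluings on a common small annulus by Lemma 6, so they are equivalent by Lemma 5. Theorem 1 is proved.

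**Remark.** The tangent space of the fields is $H^1(C,T_C(-D))/\mathfrak h$. So the fields are moduli of curves with marked points and jets of local coordinates, taken modulo $\exp\mathfrak h$. The case $\mathfrak h=0$ gives the systems of [13]: moduli of pointed curves, with collisions of points allowed. Theorem 1 says that the remaining systems are their quotients by subalgebras of jets. This is a precise form of the expectation in [11].

## 5. Classification of generating functions

The following data will parametrize the answer.

**(a)** A pointed surface $(C,P)$, a meromorphic function $\mu$ and a meromorphic differential $\omega$. Both are holomorphic at $P$, and $d\mu(P)\neq0$. We fix germs $e,F_0,G_0$ at $P$ with
$$de=e\,\omega,\qquad e(P)\ne0,\qquad dF_0=e\,d\mu,\qquad dG_0=\mu e\,d\mu .$$

**(b)** An effective divisor $E$ on $C\setminus P$ bounding the poles of $\omega$, $d\mu$ and $\mu\,d\mu$, and a subspace $U\subset\mathcal K$ as follows. Let $J_E=eR(-E)$. Let $I_E$ be the space of $h\in\mathcal K$ such that $dh/e$ is a meromorphic differential on $C$ whose poles outside $P$ are bounded by $E$. We require
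$$J_E\subset U\subset I_E,\qquad I_E=U\oplus(I_E\cap\mathcal O).$$

**(c)** A subalgebra $L$ of finite codimension in the Lie algebra
$$L_U=\{X\in\mathcal V:\ XU\subset U,\ XF_0\in U,\ XG_0\in U\}.$$

Every choice of (a) can be completed to such data. Since $E\ne0$, any principal part at $P$ is realized by a differential with its other poles bounded by $E$. So $I_E+\mathcal O=\mathcal K$ and
$$\mathcal K=U\oplus\mathcal O.\tag{13}$$
By Riemann–Roch,
$$\dim(I_E\cap\mathcal O)=g+\deg E,\qquad\dim\mathcal K/(J_E\oplus\mathcal O)=g-1+\deg E.$$
So the spaces $U$ form an affine space whose dimension is the product of these two numbers.

Next, $L_U\supset\mathcal V(-2E)$, so $L_U$ has finite codimension in $\mathcal V$, and one may take $L=L_U$. The triple $(C,P,L)$ is stable, because a holomorphic $X\in L$ has $XF_0\in U\cap\mathcal O=0$.

Take the disc of Section 4 disjoint from $E$, and let $\bar U$ be the closure of $U$ in $\mathcal H$. It is the sum of $U$ and the space of functions $e\varphi$, with $\varphi$ holomorphic on $C^-$ and vanishing on $E$. The argument for (9) gives $\mathcal H=\mathcal H_0\oplus\bar U$.

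By Lemma 3, for a regluing $\phi$ there are unique functions $F,G$, holomorphic in $\Delta_u$, such that
$$F(u,\phi(u,z))-F_0(z)\in\bar U,\qquad G(u,\phi(u,z))-G_0(z)\in\bar U.\tag{14}$$

**Theorem 2.**

(i) *For any data (a)–(c), the parametric formula*
$$p=F(u,\zeta),\qquad\psi=G(u,\zeta)\tag{15}$$
*defines a non-degenerate integrable generating function with $M=3g-3+\dim\mathcal V/L$ fields.*

(ii) *Near a generic point, every non-degenerate integrable generating function is given by (14) and (15) with the regluing (10), after a change of the fields. The numbers $g$, $\deg\mu$, $\deg D$ and $\deg E$ can be bounded in terms of $M$.*

(iii) *Two sets of data give the same $\psi$ and the same Gibbons–Tsarev system, up to a change of the fields, if and only if the collections $(C,P,F_0,G_0,U,L)$ are isomorphic.*

Two lemmas prepare part (ii). Let $\psi$ be non-degenerate and integrable, with $\zeta=p$ and the base point shifted to $p=0$. Condition (3) reads
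$$V(s)p=f(s,p),\qquad V(s)\psi=\psi_p(u;s)\,f(s,p).\tag{16}$$
Let $\mathcal U$ be the span, over functions of $u$, of the Taylor coefficients of $f(s,p)$ in $s$. Let $U$ be its restriction to $u=0$; it satisfies (13). Put
$$F_0=p,\qquad G_0=\psi(0;p),\qquad\mu=G_0',\qquad e=1/G_0'',\qquad\omega=de/e.$$
Let $m\le M$ be the dimension of the span of the functions $\psi_a(0;p)$.

**Lemma 7.** *The algebra $\mathcal A$ maps $p$, $\psi$ and $\mathcal U$ into $\mathcal U$. Moreover,*
$$\dim(U+\mu U)/U=m.\tag{17}$$

**Proof.** For $p$ and $\psi$ this is (16). Put $b(s,t)=V(s)f(t,\cdot)$, and work modulo power series in $s,t$ with coefficients in $\mathcal U$. The coefficients of $[V(s),V(t)]$ lie in $\mathcal A$. Applying this bracket to $p$ and to $\psi$ gives
$$b(s,t)\equiv b(t,s),\qquad\psi_p(t)\,b(s,t)\equiv\psi_p(s)\,b(t,s).$$
So $(\psi_p(t)-\psi_p(s))\,b(s,t)\equiv0$. The first factor is $t-s$ times a unit. Multiplication by $t-s$ is injective on power series with coefficients in any vector space. Hence $b\equiv0$, that is, $\mathcal A\mathcal U\subset\mathcal U$.

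For $\xi=\delta+\kappa\partial_p\in\mathcal A$ at $u=0$, the function $\kappa=\xi p$ runs through $U$, and $\delta$ runs through all horizontal vectors. Also $\xi\psi=\delta\psi+\mu\kappa\in U$. Thus $U+\mu U=U\oplus\langle\psi_1,\dots,\psi_M\rangle$. ∎

**Lemma 8.** *The function $\mu$ and the differential $\omega$ are meromorphic on the surface $C$ of Lemma 2, and $\deg\mu\le m$. The space $U$ satisfies (b) with $\deg E$ bounded in terms of $M$. Every $h\in\mathcal K$ with $Lh\subset U$ lies in $I_E$.*

**Proof.** By (6) and (13), the space $LF_0$ has codimension $M$ in $U$. If $Lh\subset U$, the map $X\mapsto Xh$ from $L$ to $U/LF_0$ therefore has a nonzero kernel. So $Xh=YF_0$ for some $X,Y\in L$ with $X\neq0$, and
$$dh/dF_0=Y/X\in K.$$
For $h=G_0$ this gives $\mu\in K$. Then $\eta_h=dh/e=(dh/dF_0)\,d\mu$ is meromorphic on $C$ for each such $h$.

By Lemma 7 this applies to all $h\in U$. For $h=XF_0=e\,X\mu$ we get $\eta_h=d(X\mu)+(X\mu)\,\omega$. So $\omega$ is meromorphic on $C$.

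Let $E_0$ be the sum of $D$ and the divisor of zeros of $d\mu$. For $\varphi\in R(-E_0)$, the field $X=\varphi/d\mu$ lies in $\mathcal V(-D)$, and $XF_0=e\varphi$. Hence $J_{E_0}\subset U$. By (13) and Riemann–Roch its codimension is $n_0=g-1+\deg E_0$.

By (17), the space $U+\mu U+\dots+\mu^jU$ exceeds $U$ by at most $jm$ dimensions. It contains $J_{E_0}+\mu^jJ_{E_0}$, which exceeds $J_{E_0}$ by $j\deg\mu$ dimensions. So $j\deg\mu\le jm+n_0$ for all $j$, and $\deg\mu\le m$. In particular $\deg E_0$ is bounded in terms of $M$.

Let $R'\subset K$ be the largest $R$-module with $eR'\subset U$. It is the fractional ideal $R(Z-E_0)$ for an effective divisor $Z$ with $\deg Z\le n_0$.

If $Lh\subset U$, the module $\eta_h(\mathcal V(-D))$ lies in $R'$. Since $D\le E_0$, the poles of $\eta_h$ outside $P$ are bounded by $Z$. Taking $h=e\varphi$ with $\varphi\in R(-E_0)$ shows that the poles of $\omega$ are bounded by $Z+E_0$. Put $E=Z+E_0$. ∎

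**Proof of Theorem 2.** (i) By continuity, $\bar L$ maps $\bar U$, $F_0$ and $G_0$ into $\bar U$. By (14), every admissible field therefore maps $F$ and $G$ to functions lying in $\bar U$ for each $u$. Consider
$$G_\zeta(u,s)\,V(s)F-F_\zeta(u,s)\,V(s)G.$$
It lies in $\bar U$, and its poles at $\zeta=s$ cancel. So it lies in $\mathcal H_u^0\cap\bar U=0$.

In the coordinate $p=F$ this identity is (16), that is, (3). Finally $\psi_{pp}=1/e\ne0$ at the origin.

(iii) Take two regluings for the same data and the field $\Xi$ of Lemma 5. The functions $\Xi F$ and $\Xi G$ lie in $\mathcal H^0_u\cap\bar U=0$. So the equivalence of Lemma 5 preserves $p$ and $\psi$, and it is just a change of the fields.

Conversely, the data are recovered from the result. The triple $(C,P,L)$ is recovered by Theorem 1, and $F_0,G_0$ are the values at $u=0$. The Taylor coefficients of $V(s)F$ at $u=0$ lie in $U$ and have all pole orders, so they span $U$.

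(ii) Lemmas 2, 7 and 8 provide data (a)–(c) with the stated bounds. Take the regluing of Lemma 6, and let $h$ be $p$ or $\psi$. By (12) and Lemma 7,
$$\partial_t^j\,h(tv,\phi(tv,z))\big|_{t=0}=\xi_v^{\,j}h\big|_{u=0}\in U\qquad(j\ge1).$$
Summing the Taylor series shows that $F=p$ and $G=\psi$ satisfy (14). By (iii), $\phi$ may be replaced by (10). ∎

**Remark (commuting flows).** Consider further generating functions $p_y=\partial_xH(u;p)$ with the same Gibbons–Tsarev system, meaning $V(s)H=H_p(u;s)f(s,p)$. The proof above, with $H$ in place of $G$, shows that $H\mapsto H(0;\cdot)$ identifies them with $\{h\in\mathcal O:Lh\subset U\}$. By Lemma 8 this space is finite-dimensional.

## 6. Consequences and examples

By Theorem 2, for fixed $M$ the generating functions depend on finitely many constants and on no arbitrary functions. Their dependence on $p$ has a simple description.

**Corollary.** *Let $\psi$ be a non-degenerate integrable generating function with $M$ fields. For generic fixed $u$, the quantity $\psi_{ppp}/\psi_{pp}^2$ is an algebraic function of $\psi_p$ of degree at most $m\le M$. Both are meromorphic on a surface of genus at most $1+M/3$.*

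*Conversely, let $\psi_0(p)$ have $\psi_0''\neq0$, and let $\psi_0'''/\psi_0''^{\,2}$ be an algebraic function of $\psi_0'$. Then $\psi_0=\psi(0;\cdot)$ for some non-degenerate integrable generating function $\psi$.*

**Proof.** We have $\psi_{ppp}/\psi_{pp}^2=-\omega/d\mu$, so the first part follows from Lemma 8 and (7). For the converse, take the Riemann surface of the algebraic function, with $\mu=\psi_0'$ and $e=1/\psi_0''$. Complete this to data (a)–(c) and apply Theorem 2(i). ∎

For $M=2$, the case raised in [4, 5], the surface has genus 0 or 1 and $\deg\mu\le2$. So $\psi_{ppp}/\psi_{pp}^2$ is rational in $\psi_p$ and in the square root of a polynomial in $\psi_p$ of degree at most four.

**Example 1: the Benney chain.** Take $C=\mathbb P^1$, $P=0$, $F_0=z$, $G_0=z^2/2$ and $U=z^{-1}\mathbb C[z^{-1}]$. Then $L_U=z^{-2}\mathbb C[z^{-1}]\partial_z$, so $M=1$ and $\phi=z+u/z$. The space $\bar U$ consists of the functions holomorphic for $|z|>\rho_1$ and vanishing at infinity. Conditions (14) give $F=\zeta$ and $G=\zeta^2/2-u$. This is the Benney generating function with $A^0=-u$.

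**Example 2: one field.** For $M=1$ we have $\deg\mu=1$, so $C=\mathbb P^1$ with coordinate $z=\mu-\mu(P)$. Put $B=\psi_u\psi_{pp}$ and $T=B\,\psi_{ppp}/\psi_{pp}^2$. Formula (3) gives
$$U=eB\,z^{-1}\mathbb C[z^{-1}],\qquad L=B\,z^{-2}\mathbb C[z^{-1}]\partial_z .$$
The inclusion $L\subset\mathcal V$ says that $B$ is a polynomial in $\psi_p$ of degree at most four. The inclusion $LU\subset U$ gives $B_z-T-B/z\in z^2\mathbb C[z^{-1}]$, so $T$ is a polynomial of degree at most three. These are the two equations from which the classification in [5] proceeds.

**Example 3: the genus bound is attained.** Let $g\ge3$. Take a generic line bundle $\mathcal N$ of degree zero on $C$, with a holomorphic connection. Then $\Omega_C\otimes\mathcal N$ has two holomorphic sections without common zeros. Trivialize $\mathcal N$ near a generic point $P$ by a flat section, and call these two sections $dF_0$ and $dG_0$. Their ratio $\mu$ has degree $2g-2$.

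Let $U_0$ be the space of meromorphic sections of $\mathcal N$ holomorphic outside $P$. Then $U_0\cap\mathcal O=0$, and $U_0+\mathcal O$ has codimension $g-1$ in $\mathcal K$. Since $H^1(C,\Omega_C\otimes\mathcal N)=0$, we can complete $U_0$ to a complement $U$ of $\mathcal O$ by $g-1$ primitives of $\mathcal N$-valued differentials holomorphic outside $P$.

The whole algebra $\mathcal V$ maps $U$, $F_0$ and $G_0$ into $U_0$. So we may take $L=\mathcal V$, and $M=3g-3$.

The function $\psi$ depends on all these fields. Indeed, suppose $h$ and $\mu h$ lie in $U$. Then $h=(d(\mu h)-\mu\,dh)/d\mu$ is a meromorphic section of $\mathcal N$, and so is $\mu h$. Their derivatives are holomorphic outside $P$, so both lie in $U_0$. By (17),
$$m=\dim U/(U\cap\mu^{-1}U)=(g-1)+(2g-2)=M.$$

## 7. Conclusion and outlook

For every number of fields, the compatibility conditions of a non-degenerate Gibbons–Tsarev system force the existence of an algebraic curve. The system is determined by this curve and a Lie algebra of jets. Every non-degenerate integrable generating function is obtained by solving the linear problem (14).

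Three questions are not treated here. The first is the degenerate case, where arbitrary functions occur. The second is a list of normal forms of the subalgebras $\mathfrak h\subset\mathfrak g_D$ for particular $M$. The third is the claim of [4] that every integrable hydrodynamic chain has a generating function of the form (1).
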